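\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B_0}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\wh}{\widehat}

\title{Adaptive estimation of the sparsity under arbitrary light-tailed noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector $\theta\in\R^n$ is observed in additive noise of unknown distribution, together with $N$ draws of pure noise. We only assume that the noise has tails of order at most $e^{-|x|^p}$ for some $p>1$. It may be discrete or asymmetric, and its characteristic function may vanish. We determine the minimax separation distance for testing $\|\theta\|_0\le k$, for every $p$, every $N\in[0,\infty]$, every $k\le n/2$ and every sparsity of the alternative. One estimator of $\|\theta\|_0$ attains these distances for all $k$ simultaneously. In particular, the rates known for Gaussian noise hold for every sub-Gaussian noise, and two replicates suffice to attain them when the noise is unknown and symmetric. We also find the minimax distance when only the variance is known. It shows that the polylogarithmic loss of infimum tests is unavoidable, which answers a question of Carpentier and Verzelen. The main tool is a family of optimally concentrated positive kernels whose spectrum avoids the small values of a given characteristic function.
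\end{abstract}

\section{Introduction}

Sparsity assumptions are everywhere in high-dimensional statistics, and one would like to check them on the data. In the Gaussian vector model, Carpentier and Verzelen~\cite{CV19} showed that this is easier than estimating the parameter. For $k=n^{\tau}$ with $\tau\in(1/2,1)$, a $k$-sparse vector is estimated with squared error of order $k\log n$, whereas departures from $k$-sparsity are detected at squared distance $k/\log n$. The gain comes from dividing by the Gaussian characteristic function at high frequencies. In applications, however, the noise is seldom exactly Gaussian. What is known about it usually comes from negative controls or from replicates. This raises the question of whether the gain is a feature of the normal law, and of how much must be known about the noise to obtain it.

We answer this question in the model
\begin{equation}\label{eq:model}
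Y_i=\theta_i+\xi_i,\quad i=1,\ldots,n,\qquad\qquad X_j=\xi_{n+j},\quad j=1,\ldots,N,
\end{equation}
where the $\xi_i$ are independent with an unknown common law $F$. We call the $X_j$ controls. The value $N=0$ is allowed, and $N=\infty$ amounts to knowing $F$. Given $p>1$, the only assumption is that $F$ belongs to
\[
\cF_p:=\big\{F:\ \E\,\xi=0,\quad \E\exp(|\xi|^p)\le 2\big\}.
\]
The scale is set to one by homogeneity. The class $\cF_2$ is the sub-Gaussian class.

\subsection{Sparsity testing and separation distances}

Let $\B[k]$ be the set of vectors with at most $k$ non-zero entries, and let $d$ be the Euclidean distance. For $1\le\Delta\le n-k$ and $\rho>0$, we test
\[
H_k:\ \theta\in\B[k]\qquad\text{against}\qquad H_{k,\Delta,\rho}:\ \theta\in\B[k+\Delta],\ \ d(\theta,\B[k])\ge\rho .
\]
The risk of a test $T$ is
\[
\sup_{F\in\cF_p}\sup_{\theta\in H_k}\P_{\theta,F}[T=1]+\sup_{F\in\cF_p}\sup_{\theta\in H_{k,\Delta,\rho}}\P_{\theta,F}[T=0].
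\]
Fix $\gamma\in(0,1/2]$. The minimax separation distance $\rho^*_{N}[k,\Delta]$ is the infimum of those $\rho$ for which some test has risk at most $\gamma$.

The controls enter the results through the single quantity
\[
\nu:=\frac{n}{\sqrt{1\vee(N\wedge n)}}\in[\sqrt n,n].
\]
Write $p':=p/(p-1)$. For $k\ge0$ and real $q>0$, put
\[
K:=k\vee\nu,\qquad \Lambda:=\log\Big(1+\frac K\nu\Big),\qquad L:=\log\Big(1+\frac Kq\Big),
\]
and
\begin{equation}\label{eq:psi}
\psi_{k,q}:=
\begin{cases}
\dfrac{L}{\Lambda^{1/p'}}\wedge L^{1/p}&\text{if } q\le K,\\[3mm]
\dfrac{\sqrt{K/q}}{\Lambda^{1/p'}}&\text{if } q>K .
\end{cases}
\end{equation}

\subsection{Our contribution}

\begin{enumerate}
\item[(i)] We prove that $\rho_N^{*2}[k,\Delta]\asymp\Delta\psi_{k,\Delta}^2$ for all $p>1$, all $N$, all $k\le n/2$ and all $\Delta$. Apart from the tail bound, nothing is assumed about $F$.
\item[(ii)] We build a lower confidence bound $\wh k$ for $\|\theta\|_0$ such that the tests $\1\{\wh k>k\}$ are minimax for all these $k$ and $\Delta$ at once.
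\item[(iii)] We determine the separation distance when there are no controls and only the variance of $F$ is known.
\end{enumerate}
Together, these results treat the two non-Gaussian settings proposed in \cite[Section~5.1]{CV19}: a known noise, in the worst case over $\cF_p$, and a noise known only through its tails. They settle the open problem stated there.

\subsection{Related literature}

\paragraph{Gaussian noise.}
Signal detection is the case $k=0$; see \cite{Bar02,DJ04}. The rates for general $k$, and the view of sparsity estimation as a multiple testing problem, are due to \cite{CV19}. They were extended to linear regression in \cite{CV21}. The procedure of \cite{CV19} combines higher criticism with statistics based on the empirical characteristic function, in the spirit of Jin~\cite{Jin08}.

\paragraph{Unknown noise.}
Comminges, Collier, Ndaoud and Tsybakov~\cite{CCNT21} found the minimax rates for estimating the norm of a sparse vector under unknown noise with a given tail decay. Their rates correspond to the case $k=0$, $N=0$ of our Theorems~\ref{thm:test} and~\ref{thm:var}. The idea of hiding signal in the noise distribution also underlies their lower bounds.

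\paragraph{Deconvolution.}
Estimating $\|\theta\|_0$ amounts to estimating an atom in a deconvolution problem \cite{GES11}. Samples of pure noise are used in \cite{Neu97,Joh09}. Most of this literature assumes a lower bound on the modulus of the characteristic function of the noise. Zeros are allowed in \cite{HM07,BG21}, for density estimation and under structural conditions on the zeros. Fourier certificates for general noise laws are used for robust mean estimation in \cite{DIKL26}.

\paragraph{Lower confidence bounds.}
Minimizing a complexity functional over the distributions compatible with the data goes back to Donoho~\cite{Don88}. Brennan, Vinayak and Jamieson~\cite{BVJ20} apply this idea to count effects under a known noise law. Meinshausen and Rice~\cite{MR06} use exceedance counts. Our two statistics are of these two types. The new part is their analysis for an arbitrary $F$.

\subsection{Further description of our results}

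Table~\ref{tab} displays the rates for unrestricted alternatives. Three consequences stand out.

\begin{table}[h]
\caption{Squared minimax separation distances for $\Delta=n-k$ and $\sqrt n\le k\le n/2$.}\label{tab}
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}
Knowledge of the noise & $p=2$ & $p>1$\\\hline\hline
Tail bound only & $n$ & $n$\\
Tail bound and variance & $k\log(en/k)$ & $k\log^{2/p}(en/k)$\\
$1\le N\le n^2/k^2$ controls & $n/\sqrt N$ & $n/\sqrt N$\\
$n^2/k^2\le N\le n$ controls & $k/\log(1+k\sqrt N/n)$ & $k/\log^{2/p'}(1+k\sqrt N/n)$\\
$N\ge n$, or known law & $k/\log(1+k/\sqrt n)$ & $k/\log^{2/p'}(1+k/\sqrt n)$
\end{tabular}
\end{center}
\end{table}

\paragraph{Gaussian noise is least favourable.}
For $p=2$ and $N\ge n$, formula \eqref{eq:psi} gives the Gaussian rates of \cite[Table~1]{CV19} in every regime. Hence no known sub-Gaussian noise is harder than the normal one, up to constants. A power of $\log n$ is gained for every $p>1$.

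\paragraph{Few controls are needed.}
If $k=n^\tau$ with $\tau\in(1/2,1)$, then $N=n^{2-2\tau+\delta}$ controls give the known-noise rates for all $\Delta$, for any fixed $\delta>0$. For $k=n^{0.9}$, this is little more than $n^{0.2}$ controls.

\paragraph{The variance is not enough.}
For $p=2$ and the same $k$, knowing only the variance costs a factor $\log^2n$ when $\Delta\ge k$.

\subsection{Notation and organization of the paper}

The entries of $\theta$ are ordered as $|\theta_{(1)}|\ge\cdots\ge|\theta_{(n)}|$, and $G_\theta:=n^{-1}\sum_i\delta_{\theta_i}$. For a finite measure or an integrable function $G$, we write $\wh G(t)=\int e^{itx}G(dx)$, and we set $\varphi:=\wh F$. The constants $c,C$ may change from line to line. They depend only on $p$ and on the parameters $\alpha,\beta,\gamma,v$ of the statement at hand, as do the constants hidden in $\asymp$.

Section~\ref{sec:test} treats testing and Section~\ref{sec:est} treats estimation. Section~\ref{sec:var} considers a known variance. The proofs are in the Appendix.

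\section{Sparsity testing with controls}\label{sec:test}

\subsection{Minimax lower bound}

\begin{thm}\label{thm:lower}
For all $N\in\{0,1,\ldots,\infty\}$, $0\le k\le n/2$ and $1\le\Delta\le n-k$,
\[
\rho_N^{*2}[k,\Delta]\ge c\,\Delta\psi^2_{k,\Delta}.
\]
For $N\ge n$, the bound already holds for one fixed noise law that depends only on $p$.
\end{thm}

As in \cite{LNS99,CL11,CV19}, the proof uses two priors $G_0,G_1$ on the coordinates which become close after smoothing by a density $f$. When $N<n$, we pair the prior $G_0$ with the noise $G_1*f$, and the prior $G_1$ with the noise $G_0*f$. The vector $Y$ then has the same law in both cases, so that only the controls are informative. This requires priors with tails as light as those of the noise. We obtain them from an explicit interpolation formula.

\subsection{Minimax upper bound}

Fix $\alpha,\beta\in(0,1)$. We use the first $M:=N\wedge n$ controls, and an average over no controls is set to zero.

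\subsubsection{A convex program in the Fourier domain}

Let $\wh\varphi_Y(t):=n^{-1}\sum_ie^{itY_i}$ and $\wh\varphi_X(t):=M^{-1}\sum_{j\le M}e^{itX_j}$. For a probability measure $G$ on $\R$, define
\[
D(G):=\frac12\int_\R\big|\wh\varphi_Y(t)-\wh G(t)\wh\varphi_X(t)\big|\,e^{-|t|}dt ,
\]
and let
\[
\wh k_F:=\inf\Big\{nG(\R\setminus\{0\}):\ D(G)\le\frac{4\nu}{\alpha n}\Big\},\qquad\inf\emptyset:=+\infty .
\]
This program is convex in $G$. It involves no bandwidth and no division by a characteristic function.

\begin{prp}\label{prp:F}
For any noise law and any $\theta$, we have $\P[\wh k_F>\|\theta\|_0]\le\alpha/2$. If $F\in\cF_p$, then with probability at least $1-\beta/2$ the following holds for all integers $k$ with $\wh k_F\le k<n$:
\begin{align}
&\sum_i\big(\Lambda^{2/p'}\theta_i^2\wedge1\big)\le CK,\label{eq:a}\\
&\sum_i(\theta_i^2\wedge1)+\Big|\sum_i\theta_i\1_{|\theta_i|\le1}\Big|\le CK,\label{eq:b}\\
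&|\theta_{(k+q)}|\le \frac{CL}{\Lambda^{1/p'}}\qquad\text{if }\Lambda\ge C\text{ and }K^{3/4}\nu^{1/4}\le q\le K\wedge(n-k).\label{eq:c}
\end{align}
\end{prp}

The proof looks for a function that equals $0$ at the origin and is within $q/k$ of $1$ outside a short interval. Its spectrum must lie where $|\varphi|$ is not too small. The difficulty is that $\varphi$ may have of order $R^{p'}$ zeros in $[-R,R]$. Cutting neighbourhoods of these zeros out of the spectrum of a standard kernel can cause an error much larger than $q/k$. The following result removes this obstacle.

\begin{prp}\label{prp:kernel}
There are constants $A$ and $C_0$, depending only on $p$, with the following property. For $F\in\cF_p$ and $R\ge1$, the set
\[
\cG_R:=\big\{t\in[-R,R]:\ |\varphi(t)|\ge\exp(-AR^{p'})\big\}
\]
is symmetric, contains $[-1/2,1/2]$ and has Lebesgue measure at least $R$. Moreover, for every $\ell\ge1$ there is an even probability density $\kappa$ such that
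\[
\kappa\le C_0\ell,\qquad \wh\kappa\ge0,\qquad \wh\kappa(x)=0\ \text{ for }|x|\ge \frac{C_0\ell}{R},\qquad\int_{\R\setminus\cG_R}\kappa\le e^{-\ell}.
\]
\end{prp}

The width $\ell/R$ is that of the usual kernels with spectrum in $[-R,R]$ and accuracy $e^{-\ell}$. Avoiding the small values of $\varphi$ therefore costs only a constant factor. The kernel is a tool of the analysis and is never computed.

\subsubsection{Counting exceedances}

Fix a non-decreasing $C^2$ function $g$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $g_s(y):=g(|y|-s)$ and
\[
\wh k_T:=\sup_{s=1,2,\ldots}\Big\{\sum_{i\le n}g_s(Y_i)-\frac nM\sum_{j\le M}g_s(X_j)-\frac{6s\nu}{\sqrt\alpha}e^{-s^p/2}\Big\}.
\]
For a general noise, a small non-zero $\theta_i$ can \emph{decrease} the probability of an exceedance. Many small entries could thus mask a few large ones. Inequality \eqref{eq:b} rules this out.

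\begin{prp}\label{prp:T}
Let $F\in\cF_p$. For any $\theta$, we have $\P[\wh k_T>\|\theta\|_0]\le\alpha/2$. With probability at least $1-\beta/2$, every integer $k$ with $\wh k_T\le k<n$ for which \eqref{eq:b} holds satisfies
\[
|\theta_{(k+q)}|\le CL^{1/p}\qquad\text{for all }1\le q\le K\wedge(n-k).
\]
\end{prp}

\subsection{Combination of the tests}

Let $\wh k:=n\wedge\lceil\wh k_F\vee\wh k_T\rceil$.

\begin{thm}\label{thm:test}
For all $p>1$, $N\in\{0,1,\ldots,\infty\}$, $0\le k\le n/2$ and $1\le\Delta\le n-k$,
\[
\rho_N^{*2}[k,\Delta]\asymp\Delta\psi^2_{k,\Delta}.
\]
The upper bound is attained by the test $\1\{\wh k>k\}$ with $\alpha=\gamma/2$. This test does not depend on $\Delta$.
\end{thm}

\section{Sparsity estimation}\label{sec:est}

Following \cite{CV19}, we ask that an estimator rarely exceed $\|\theta\|_0$, and that the entries it leaves out be too small to be detected.

\begin{thm}\label{thm:est}
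For all $\theta\in\R^n$ and $F\in\cF_p$, we have $\P[\wh k>\|\theta\|_0]\le\alpha$. With probability at least $1-\beta$, simultaneously for all $k\ge\wh k$ and $1\le\Delta\le n-k$,
\[
|\theta_{(k+\Delta)}|\le C\psi_{k,\Delta}\qquad\text{and}\qquad\sum_{q=1}^{\Delta}\theta_{(k+q)}^2\le C\Delta\psi_{k,\Delta}^2 .
\]
\end{thm}

Any estimator defines a test of each $H_k$. By Theorem~\ref{thm:lower}, the second inequality therefore cannot be improved for any pair $(k,\Delta)$ with $k\le n/2$, as long as $\alpha+\beta\le1/2$.

The proof does not use the independence between the controls and $Y$. This gives a procedure that needs no controls.

\begin{cor}\label{cor:rep}
Suppose that each $\theta_i$ is measured twice, as $Z_i$ and $Z_i'$, with independent errors from an unknown symmetric law in $\cF_p$. Compute $\wh k$ from $Y_i=(Z_i+Z_i')/2$ and $X_i=(Z_i-Z_i')/2$. Then Theorem~\ref{thm:est} holds with $\nu=\sqrt n$.
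\end{cor}

Indeed, $X_i$ and $Y_i-\theta_i$ have the same law, and this law belongs to $\cF_p$ by convexity. For $p=2$, one thus does as well as if the noise were known to be Gaussian.

\section{Sparsity testing when only the variance is known}\label{sec:var}

It is observed in \cite[Section~5.1]{CV19} that infimum tests should lose only polylogarithmic factors under sub-Gaussian noise, and it is asked whether this loss can be avoided. Without any information on the variance, Theorem~\ref{thm:test} with $N=0$ shows that the loss is polynomial for dense alternatives. The remaining case is that of a known variance.

Fix $v\in(0,1/8]$. Let $\rho^*_{\rm var}[k,\Delta]$ be the minimax separation distance for $N=0$, when $F$ ranges over the laws in $\cF_p$ with variance $v$. Put $r(x):=x\log^{2/p}(en/x)$ and $r(0):=0$.

\begin{thm}\label{thm:var}
For all $0\le k\le n/2$ and $1\le\Delta\le n-k$,
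\[
\rho^{*2}_{\rm var}[k,\Delta]\asymp r(\Delta)\wedge\big(\sqrt n+r(k)\big).
\]
\end{thm}

The second term is attained by the infimum test based on $d^2(Y,\B[k])-nv$, which is of the type used in \cite{NvdG13}. The loss is therefore intrinsic: no test does better unless more is known about the noise.

\section{Discussion}

\subsection{Other noise distributions}

Our rates are worst-case over $\cF_p$. A particular law, such as a lattice law, can allow much smaller distances, and we do not determine the rate of each individual law. The statistic $\wh k_T$ requires $p$ and the scale of the noise, whereas $\wh k_F$ is valid for any noise. We do not treat $p\le1$. The sum of the widths in the proof of Proposition~\ref{prp:kernel} also grows as $p\to\infty$, so bounded noise is covered by each finite $p$ but not sharply.

\subsection{Dependent noise}

The upper bounds of Theorems~\ref{thm:test} and~\ref{thm:est} rely only on the variances of empirical averages. They remain valid if the errors within each sample are merely pairwise independent.

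\appendix

\section{Proof of the lower bound}

We begin with two lemmas. The first turns one-dimensional priors into priors on the two hypotheses. The second supplies the one-dimensional priors and the noise.

\begin{lem}\label{lem:pad}
Let $k\le n/2$, $a>0$ and $16\le q\le\Delta/2$. Let $G_0,G_1$ be probability measures on $\{0\}\cup\{|x|\ge a\}$, and put $\varepsilon_j:=G_j(\R\setminus\{0\})$. Assume that
\[
q/2\le n(\varepsilon_1-\varepsilon_0)\le 3q/2,\qquad n\varepsilon_1\le10^{-4}q^2,
\]
and that either $\varepsilon_0=0$ or $n\varepsilon_0\le k-q/16$. Then there is $u\in\R^n$ such that, for $\zeta\sim G_j^{\otimes n}$, the vector $\theta=u+\zeta$ satisfies with probability at least $0.9$ the hypothesis $H_k$ if $j=0$, and the hypothesis $H_{k,\Delta,a\sqrt q/4}$ if $j=1$.
\end{lem}

\begin{proof}
If $\varepsilon_0=0$, let $m:=k$. Otherwise, let $m$ be the largest integer in $[0,k]$ such that $m+(n-m)\varepsilon_0\le k-q/16$. In both cases, $n-m\ge n/2$ and
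\[
k-1-q/16\le m+(n-m)\varepsilon_0\le k .
\]
Let $u_i=0$ for $i>m$. For $i\le m$, take $u_i$ so large that, with probability $0.99$ under either prior, $|\theta_i|\ge a$ for all $i\le m$.

The number of non-zero $\theta_i$ with $i>m$ is binomial with parameters $n-m$ and $\varepsilon_j$. By Chebyshev's inequality, it lies within $q/16$ of its mean with probability at least $0.97$. On these events, $\|\theta\|_0\le k$ if $j=0$. If $j=1$, then
\[
k+q/16\le k-1+q/8\le\|\theta\|_0\le k+2q,
\]
and all non-zero entries have modulus at least $a$.
\end{proof}

\begin{lem}\label{lem:prior}
There is an even density $f>0$ with $\int e^{c|x|^p}f<\infty$ such that $\chi(\mu):=\big(\int(\mu*f)^2/f\big)^{1/2}$ has the following properties.
\begin{enumerate}
\item[(i)] $\chi(\delta_a-\delta_0)\le C\exp(C|a|^p)$ for all $a\in\R$.
\item[(ii)] If $b>0$ and $R^{p'}\ge C(1+b)$, there is a symmetric signed measure $\mu$ on $\{0\}\cup\{|x|\ge b/R\}$ such that
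\[
\mu(\R)=0,\quad\mu(\{0\})\in[\tfrac12,\tfrac32],\quad\int e^{c|x|^p}d|\mu|\le Ce^{\pi b},\quad\chi(\mu)\le Ce^{\pi b-cR^{p'}}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: a window.} There is an even density $w$ with $w(0)>0$ and
\[
w(x)\le Ce^{-c|x|^p},\qquad|\wh w(t)|\le Ce^{-c|t|^{p'}}.
\]
This is classical \cite{GS68}, and we recall a construction. For $p=2$, take a Gaussian. For $p>2$, let $V=\sum_{j\ge1}j^{-1/p'}U_j$, where the $U_j$ are independent and uniform on $[-1,1]$. Each $j\le(|t|/2)^{p'}$ contributes a factor at most $1/2$ to $|\E e^{itV}|$. Moreover,
\[
\log\E e^{\lambda V}\le\sum_j\big(|\lambda|j^{-1/p'}\wedge\lambda^2j^{-2/p'}\big)\le C(1+|\lambda|^{p'}).
\]
The tails of $V$ are therefore at most $Ce^{-c|x|^p}$, and so is its density, because $U_1$ is one of the summands. Let $w$ be the density of the sum of two independent copies of $V$. For $p<2$, apply this construction to the exponent $p'$ and normalize the Fourier transform of the result.

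\emph{Step 2: a measure with a spectral gap.} The function $S(z):=\sqrt{z^2-b^2}\,\sin(\pi\sqrt{z^2-b^2})$ is entire. Its zeros are simple and lie at $\pm z_j$, where $z_j:=\sqrt{b^2+j^2}$ and $j\ge0$. We have
\[
S(0)=-b\sinh(\pi b),\qquad S'(z_0)=2\pi z_0,\qquad S'(z_j)=(-1)^j\pi z_j\quad(j\ge1).
\]
For $|t|\le\pi$, the function $\cos(tz)/(zS(z))$ is $O(|z|^{-2})$ on circles of large half-integer radius. Its residues thus sum to zero, which gives
\[
\sum_{j\in\mathbb Z}c_j\cos(tz_j)=1\quad(|t|\le\pi),\qquad c_j:=\frac{(-1)^j\,b\sinh(\pi b)}{\pi(b^2+j^2)} .
\]
Also $\sum_j|c_j|=\cosh(\pi b)$. Hence
\[
\mu_0:=\delta_0-\frac12\sum_{j\in\mathbb Z}c_j(\delta_{z_j/R}+\delta_{-z_j/R})
\]
has total variation at most $2e^{\pi b}$, and $\wh\mu_0=0$ on $[-\pi R,\pi R]$.

Let $\mu_1:=(w/w(0))\mu_0$. Since $\wh\mu_1$ is a constant multiple of $\wh w*\wh\mu_0$, we have $|\wh\mu_1|\le Ce^{\pi b-cR^{p'}}$ on $[-R,R]$. In particular $|\mu_1(\R)|\le1/2$ under the assumption on $R$. The measure $\mu:=\mu_1-\mu_1(\R)\delta_0$ has the first three properties in (ii).

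Split the Fourier inversion integral of $\mu*w$ at $|t|=R$. This gives $|\mu*w|\le Ce^{\pi b-cR^{p'}}$. The decay of $w$ also gives $|\mu*w|(x)\le Ce^{\pi b-c|x|^p}$. Taking the geometric mean, we obtain for some $c_*>0$ depending only on $p$,
\[
|\mu*w|(x)\le Ce^{\pi b-cR^{p'}}e^{-c_*|x|^p}.
\]
Decreasing $c_*$ if necessary, we also have $|(\delta_a-\delta_0)*w|(x)\le Ce^{C|a|^p}e^{-c_*|x|^p}$.

\emph{Step 3: the noise.} Let $f:=w*f_0$, where $f_0$ is the density proportional to $e^{-\delta|x|^p}$. Then $f(x)\ge ce^{-1.1\delta|x|^p}$. We have $0.9|x|^p\le|x-y|^p+C|y|^p$. So, for $\delta$ small enough, any function $\phi$ with $|\phi(y)|\le e^{-c_*|y|^p}$ satisfies $|\phi*f_0|(x)\le Ce^{-0.9\delta|x|^p}$. It follows that $\int(\phi*f_0)^2/f\le C$. Applying this to multiples of $\mu*w$ and $(\delta_a-\delta_0)*w$ proves the bounds on $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
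All the noises below are symmetric and satisfy $\E e^{c|\xi|^p}\le C$. After multiplying the signal and the noise by a constant depending on $p$, they belong to $\cF_p$.

Let $q:=c_0(\Delta\wedge K)$, where $c_0$ is a small constant. By \eqref{eq:psi}, it suffices to prove that $\rho_N^{*2}[k,\Delta]\ge cq\psi_{k,q}^2$. Below, $L$ is computed at this value of $q$, and $n_0$ is a large constant chosen after $c_0$.

\emph{Case 0: $q<10^4$ or $n<n_0$.} Here $q\psi_{k,q}^2\le C\log^{2/p}(1+n)$. Take the noise $f$. Under the null, $k$ fixed entries equal $a$ and the others vanish. Under the alternative, one more entry equals $a$, at a uniformly random position. The $\chi^2$ divergence is $\chi(\delta_a-\delta_0)^2/(n-k)$. For $a^p=c\log n$ and $n\ge n_0$, it is small by Lemma~\ref{lem:prior}(i). For $n<n_0$, a small constant $a$ suffices, by continuity of translations in $L^1$.

\emph{Reduction in the other cases.} We shall find symmetric $G_0,G_1$ that satisfy Lemma~\ref{lem:pad} with $a\ge c\psi_{k,q}$, together with $\int e^{c|x|^p}dG_j\le C$ and
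\begin{equation}\label{eq:chi}
\frac{n^2}{\nu^2}\,\chi^2(G_1*f\,\|\,G_0*f)\le10^{-2}.
\end{equation}
If $N\ge n$, use the noise $f$ under both hypotheses. The controls are then uninformative, and $Y-u$ has law $(G_j*f)^{\otimes n}$. If $N<n$, use the noise $G_{1-j}*f$ with the prior $G_j$. Then $Y-u$ has law $(G_0*G_1*f)^{\otimes n}$ for both values of $j$, and the controls have law $(G_{1-j}*f)^{\otimes N}$. In either case, \eqref{eq:chi} bounds the total variation distance by $(e^{0.01}-1)^{1/2}<0.2$. Every test thus has risk at least $1-0.2-0.1-0.1>\gamma$ at $\rho=a\sqrt q/4$.

\emph{Case 1: $k\le\nu$ or $q\le n^{1/4}$.} Then $q\le c_0\nu$ and $\log(1+\nu/q)\ge cL$. Take
\[
G_0=\delta_0,\qquad G_1=\Big(1-\frac qn\Big)\delta_0+\frac q{2n}(\delta_a+\delta_{-a}),\qquad a^p=c\log(1+\nu/q).
\]
For $c$ small, the exponential moment of $G_1$ is bounded. By Lemma~\ref{lem:prior}(i), the left side of \eqref{eq:chi} is at most $C(q/\nu)^2(1+\nu/q)\le2Cc_0$. Finally, $a\ge cL^{1/p}\ge c\psi_{k,q}$.

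\emph{Case 2: $k>\nu$ and $q>n^{1/4}$.} Apply Lemma~\ref{lem:prior}(ii) with $\pi b=L/10$ and $R^{p'}=C_1(\Lambda+L)$, where $C_1$ is a large constant. Let $\mu_+$ and $\mu_-$ be the positive and negative parts of $\mu$ on $\R\setminus\{0\}$. Complete $(q/n)\mu_+$ and $(q/n)\mu_-$ by atoms at zero to get probability measures $G_0$ and $G_1$. Then $G_0-G_1=(q/n)\mu$ and $n(\varepsilon_1-\varepsilon_0)=q\mu(\{0\})$. Moreover,
\[
n\varepsilon_j\le Cqe^{\pi b}=Cq(1+k/q)^{1/10}\le\frac k2\wedge10^{-4}q^2 ,
\]
because $q\le c_0k$, $q>n^{1/4}$ and $n\ge n_0$. So the construction is legitimate, Lemma~\ref{lem:pad} applies, and the exponential moments are bounded. Since $G_0*f\ge f/2$, the left side of \eqref{eq:chi} is at most $C(k/\nu)^2e^{-2cR^{p'}}$, which is small for $C_1$ large. Finally,
\[
a=\frac bR\ge\frac{cL}{(\Lambda+L)^{1/p'}}\ge c\psi_{k,q}.\qedhere
\]
\end{proof}

\section{Proofs of the upper bounds}

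\subsection{Proof of Proposition~\ref{prp:kernel}}

The first lemma is a standard minimum modulus estimate; see \cite{Lev96}.

\begin{lem}\label{lem:min}
There is a constant $C_1$ such that, for $F\in\cF_p$ and $r\ge1/2$, one can find $m\le C_1r^{p'}$ real numbers $x_1,\ldots,x_m$ with
\[
\log\frac1{|\varphi(t)|}\le C_1r^{p'}+\sum_{i=1}^m\log_+\frac r{|t-x_i|}\qquad\text{for all }t\in[-r,r].
\]
\end{lem}

\begin{proof}
By Young's inequality, $\varphi$ is entire and $|\varphi(z)|\le2\exp(|z|^{p'})$. Let $a_1,\ldots,a_m$ be its zeros in $|z|<2r$, with multiplicities. Since $\varphi(0)=1$, Jensen's formula on the circle of radius $4r$ gives $m\le Cr^{p'}$. Write
\[
\varphi(z)=\phi(z)\prod_{i=1}^m\frac{2r(z-a_i)}{4r^2-\bar a_iz}.
\]
The function $\phi$ has no zeros in $|z|<2r$. It satisfies $|\phi(0)|\ge1$ and $\log|\phi|\le E:=\log2+(2r)^{p'}$ on this disc. Harnack's inequality for $E-\log|\phi|$ yields $\log|\phi(t)|\ge-2E$ for $|t|\le r$. For real $|t|\le r$, the $i$-th factor has modulus at least $|t-\operatorname{Re}a_i|/(3r)$. Take $x_i=\operatorname{Re}a_i$.
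\end{proof}

The next lemma replaces an arbitrary number of zeros by a prescribed number of points.

\begin{lem}\label{lem:quant}
Let $\mu$ be a probability measure on $\R$, let $H\ge8$, and let $J\ge0$ be an integer. Put $U(t):=\int\log_+(1/|t-x|)\,\mu(dx)$. There are $\tau_1,\ldots,\tau_J\in[1/2,1]$ such that
\[
\int_{1/2}^1\1_{U(t)\ge H}\prod_{i=1}^J|t-\tau_i|\,dt\le e^{-H(J+1)/8}.
\]
\end{lem}

\begin{proof}
Projecting $\mu$ onto $[1/2,1]$ can only increase $U$ on this interval. We may thus assume that $\mu$ is supported there. Put
\[
T:=\frac{H(J+1)}8,\qquad u_t(x):=T\wedge\log\frac1{|t-x|},\qquad U_T(t):=\int u_t\,d\mu .
\]
By Fubini's theorem, $\int_{1/2}^1(U-U_T)\le2e^{-T}$. The set where $U-U_T>H/2$ therefore has measure at most $4e^{-T}/H\le e^{-T}/2$. It contributes at most this much to the integral.

Let $\tau_i$ be the quantile of $\mu$ of order $i/(J+1)$. Any interval $I$ contains at least $(J+1)\mu(I)-1$ of the $\tau_i$, counted with multiplicity. The function $u_t$ takes values in $[0,T]$, and its upper level sets are intervals. Integrating over the levels gives
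\[
\sum_{i=1}^Ju_t(\tau_i)\ge(J+1)U_T(t)-T .
\]
If $U_T(t)\ge H/2$, the right side is at least $3T$, so that $\prod_i|t-\tau_i|\le e^{-3T}$. These values of $t$ contribute at most $e^{-3T}/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:kernel}]
We take $A\ge16C_1\vee1$ and increase it at the end of the proof. The symmetry of $\cG_R$ is clear. Since $\E|\xi|\le1$, we have $|\varphi|\ge1/2$ on $[-1/2,1/2]$, so this interval lies in $\cG_R$. Apply Lemma~\ref{lem:min} with $r=R$, and note that $\int\log_+(R/|t-x|)dt=2R$. Markov's inequality then shows that $[-R,R]\setminus\cG_R$ has measure at most $2RC_1/(A-C_1)\le R$.

\emph{Step 1: choice of the points.} For each $j\ge0$ such that $r_j:=2^{-j}R>1/2$, let $I_j:=[r_j/2,r_j]$. Apply Lemma~\ref{lem:min} with $r=r_j$. If $m=0$, then $I_j\subset\cG_R$ and we choose no points. Otherwise, every $t\in I_j\setminus\cG_R$ satisfies
\[
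\frac1m\sum_{i=1}^m\log_+\frac{r_j}{|t-x_i|}\ge\frac{AR^{p'}}{2C_1r_j^{p'}}=\frac{A2^{jp'}}{2C_1}=:H_j .
\]
Rescale by $r_j$ and apply Lemma~\ref{lem:quant} with $H_j$ and $J_j:=\lfloor\ell2^{-jp'}\rfloor$. We obtain a multiset $\mathcal T_j$ of $J_j$ points of $I_j$. For $t,\tau\in I_j$, we have $\cos^2(\pi t/2\tau)\le\pi|t-\tau|/r_j$. Since $H_j(J_j+1)\ge A\ell/(2C_1)$, it follows that
\begin{equation}\label{eq:shell}
\int_{I_j\setminus\cG_R}\prod_{\tau\in\mathcal T_j}\cos^2\Big(\frac{\pi t}{2\tau}\Big)dt\le r_j\,\pi^\ell e^{-A\ell/(16C_1)} .
\end{equation}
Let $\mathcal T$ be the union of the $\mathcal T_j$, with multiplicities. Because $p'>1$,
\[
\sum_{\tau\in\mathcal T}\frac1\tau\le\frac{2\ell}R\sum_{j\ge0}2^{-j(p'-1)}=\frac{C_2\ell}R ,
\]
where $C_2$ does not depend on $A$.

\emph{Step 2: the kernel.} For a constant $B\ge2$, define
\[
Q(t):=\Big(\frac{\sin(Bt/R)}{Bt/R}\Big)^{2\lceil\ell\rceil}\prod_{\tau\in\mathcal T}\cos^2\Big(\frac{\pi t}{2\tau}\Big),\qquad\kappa:=\frac Q{\int Q}.
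\]
The function $Q$ is integrable and takes values in $[0,1]$. It is the characteristic function of a sum of independent uniform and two-point variables. This sum is bounded by $a:=C_0\ell/R$, where $C_0:=4B+\pi C_2$. By Fourier inversion, $\wh\kappa$ is non-negative and vanishes outside $(-a,a)$. Also $Q(t)\ge1-a^2t^2/2$, so $\int Q\ge1/a$. Hence $\kappa\le aQ\le C_0\ell$.

Finally, \eqref{eq:shell} and the symmetry of $Q$ give
\[
\int_{|t|>R}\kappa\le2C_0\ell B^{-2\ell},\qquad\int_{[-R,R]\setminus\cG_R}\kappa\le4C_0\ell\,\pi^\ell e^{-A\ell/(16C_1)} .
\]
Choose first $B$ and then $A$ so that both bounds are at most $e^{-\ell}/2$ for all $\ell\ge1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prp:F}}

For every $t$, variance bounds give
\[
\E|\wh\varphi_Y(t)-\wh G_\theta(t)\varphi(t)|\le\frac\nu n,\qquad\E|\wh\varphi_X(t)-\varphi(t)|\le\frac\nu n .
\]
The second bound is trivial when $M=0$, since then $\nu=n$. Thus $\E D(G_\theta)\le2\nu/n$. By Markov's inequality, $G_\theta$ is feasible with probability at least $1-\alpha/2$, and then $\wh k_F\le\|\theta\|_0$.

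With probability at least $1-\beta/2$, both $D(G_\theta)$ and $\int|\wh\varphi_X-\varphi|e^{-|t|}dt$ are at most $C\nu/n$. We work on this event. Any feasible $G$ satisfies
\[
|\wh G-\wh G_\theta|\,|\varphi|\le|\wh\varphi_Y-\wh G\wh\varphi_X|+|\wh\varphi_Y-\wh G_\theta\wh\varphi_X|+2|\wh\varphi_X-\varphi| ,
\]
and therefore
\begin{equation}\label{eq:close}
\int|\wh G-\wh G_\theta|\,|\varphi|\,e^{-|t|}dt\le C\nu/n .
\end{equation}

Fix $k\ge\wh k_F$, and define $R$ by $R^{p'}=1\vee\frac{\Lambda}{2A+2}$. Since $\Lambda\ge\log2$, we have $R\asymp\Lambda^{1/p'}$. On $\cG_R$,
\[
\frac{e^{|t|}}{|\varphi(t)|}\le e^{(A+1)R^{p'}}\le C\sqrt{K/\nu}.
\]
Let $\omega$ be a bounded function supported on $\cG_R$, and put $h(x):=\int(1-e^{itx})\omega(t)dt$. Then $\int h\,d(G_\theta-G)=\int(\wh G-\wh G_\theta)\omega$. As $h(0)=0$, we also have $|\int h\,dG|\le G(\R\setminus\{0\})\|h\|_\infty$. Using \eqref{eq:close} and taking the infimum over feasible $G$, we get
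\begin{equation}\label{eq:cert}
\Big|\sum_ih(\theta_i)\Big|\le k\|h\|_\infty+C\sqrt{K\nu}\,\|\omega\|_\infty .
\end{equation}
We apply this inequality to three functions $\omega$.

\emph{Proof of \eqref{eq:a}.} Take $\omega=\1_{\cG_R}/R$, so that $h(x)=\frac2R\int_{\cG_R}\sin^2(tx/2)dt\le4$. For $x\ne0$ and $\delta\in(0,1)$, the set of $t\in[-R,R]$ with $|\sin(tx/2)|\le\delta(R|x|\wedge1)$ has measure at most $C\delta R$. Since $\cG_R$ has measure at least $R$, a small constant $\delta$ gives $h(x)\ge c(R^2x^2\wedge1)$. Now \eqref{eq:cert} implies \eqref{eq:a}.

\emph{Proof of \eqref{eq:b}.} The first sum is bounded by \eqref{eq:a}. Take $\omega=i\1_{[0,1/2]}$. Then $|h|\le1$ and $|h(x)-x/8|\le Cx^2$. Hence $|h(x)-\frac x8\1_{|x|\le1}|\le C(x^2\wedge1)$, and \eqref{eq:cert} bounds the second sum.

\emph{Proof of \eqref{eq:c}.} Let $\ell:=L+\log8$. Take $\omega=\kappa\1_{\cG_R}$, with $\kappa$ from Proposition~\ref{prp:kernel}. Then $h(x)=\int_{\cG_R}(1-\cos tx)\kappa(t)dt$, so
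\[
0\le h\le1-\wh\kappa\le1,\qquad h(x)\ge1-2e^{-\ell}\quad\text{for }|x|\ge C_0\ell/R .
\]
Suppose that $|\theta_{(k+q)}|\ge C_0\ell/R$. Then \eqref{eq:cert} gives
\[
(k+q)(1-2e^{-\ell})\le k+C\ell\sqrt{K\nu}.
\]
Since $2(k+q)e^{-\ell}\le q/4$, we obtain $q\le C\ell\sqrt{K\nu}$. For $q\ge K^{3/4}\nu^{1/4}$, we have $L\le\Lambda$, and so $(K/\nu)^{1/4}\le C(\Lambda+\log8)$. This fails when $\Lambda$ exceeds a constant. Hence $|\theta_{(k+q)}|<C_0\ell/R\le CL/\Lambda^{1/p'}$. \qed

\subsection{Proof of Proposition~\ref{prp:T}}

We have $\1_{|y|\ge s+1}\le g_s(y)\le\1_{|y|>s}$ and $\P[|\xi|\ge s]\le2e^{-s^p}$. Put $m_s(x):=\E g_s(x+\xi)$. The two variables
\[
\sum_{i\le n}g_s(\xi_i)-nm_s(0)\qquad\text{and}\qquad Z_s:=\frac nM\sum_{j\le M}g_s(X_j)-nm_s(0)
\]
both have second moment at most $2\nu^2e^{-s^p}$, including when $M=0$. Also $\sum_ig_s(Y_i)\le\|\theta\|_0+\sum_ig_s(\xi_i)$. Chebyshev's inequality and a union bound therefore give
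\[
\P[\wh k_T>\|\theta\|_0]\le\sum_{s\ge1}\frac{8\alpha}{36s^2}\le\frac\alpha2 .
\]

For the second claim, consider the disjoint deterministic sets $I:=\{i:|\theta_i|\le1\}$ and $A_s:=\{i:|\theta_i|\ge2s+1\}$. Put $\eta_s:=s^2e^{-(s-1)^p/2}$. By the inequalities of Markov and Chebyshev, with probability at least $1-\beta/2$ we have, for all $s\ge1$,
\[
\#\{i\in A_s:|\xi_i|>s\}\le C|A_s|\eta_s,\qquad\Big|\sum_{i\in I}\big(g_s(Y_i)-m_s(\theta_i)\big)\Big|+|Z_s|\le C\nu\eta_s .
\]

Let $k\ge\wh k_T$ satisfy \eqref{eq:b}. Then $|A_s|\le n-|I|\le CK$. On $[-1,1]$, the functions $m_s$, $|m_s'|$ and $|m_s''|$ are bounded by $C\,\P[|\xi|\ge s-1]\le C\eta_s$. Taylor's formula and \eqref{eq:b} give
\[
\sum_{i\in I}m_s(\theta_i)\ge|I|m_s(0)-C\eta_s\Big(\Big|\sum_{i\in I}\theta_i\Big|+\sum_{i\in I}\theta_i^2\Big)\ge nm_s(0)-CK\eta_s .
\]
If $i\in A_s$ and $|\xi_i|\le s$, then $g_s(Y_i)=1$. The indices outside $I\cup A_s$ contribute non-negative terms. Altogether,
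\[
k\ge\wh k_T\ge|A_s|-CK\eta_s .
\]
Since $K/q\le e^L$ and $L\ge\log2$, there is an integer $s\le CL^{1/p}$ for which $CK\eta_s<q$. Then $|A_s|<k+q$, which means that $|\theta_{(k+q)}|<2s+1$. \qed

\subsection{Proofs of Theorems~\ref{thm:est} and~\ref{thm:test}}

The bound on $\P[\wh k>\|\theta\|_0]$ follows from Propositions~\ref{prp:F} and~\ref{prp:T}. We now work on the intersection of the two events of probability $1-\beta/2$ in these propositions, and we fix $k$ with $\wh k\le k<n$.

\emph{Case $\Delta\le K$.} Let $q\le\Delta$. Proposition~\ref{prp:T} gives $|\theta_{(k+q)}|\le CL^{1/p}$. If the conditions in \eqref{eq:c} hold, we also have $|\theta_{(k+q)}|\le CL/\Lambda^{1/p'}$. If they fail, then $\Lambda\le C$ or $L\ge\Lambda/4$, and in both cases $L^{1/p}\le CL/\Lambda^{1/p'}$. Hence $|\theta_{(k+q)}|\le C\psi_{k,q}$. Next, $\psi_{k,q}\le C\psi_{k,\Delta}(1+\log(\Delta/q))$ and $\sum_{q\le\Delta}(1+\log(\Delta/q))^2\le C\Delta$. This proves both inequalities.

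\emph{Case $\Delta>K$.} The previous case, applied to $\lfloor K\rfloor$, gives
\[
\sum_{q\le K}\theta_{(k+q)}^2\le CK\Lambda^{-2/p'},\qquad|\theta_{(k+q)}|\le C\Lambda^{-1/p'}\quad\text{for all }q>K.
\]
For $q>K$, we thus have $\theta_{(k+q)}^2\le C(\theta_{(k+q)}^2\wedge\Lambda^{-2/p'})$. By \eqref{eq:a}, the sum of these terms is at most $CK\Lambda^{-2/p'}=C\Delta\psi_{k,\Delta}^2$. This proves the second inequality. The first follows because $\Delta\theta_{(k+\Delta)}^2\le\sum_{q\le\Delta}\theta_{(k+q)}^2$. Theorem~\ref{thm:est} is proved.

If $\theta\in\B[k+\Delta]$, then $d^2(\theta,\B[k])=\sum_{q\le\Delta}\theta_{(k+q)}^2$. Theorem~\ref{thm:est} with $\alpha=\beta=\gamma/2$ therefore gives the upper bound in Theorem~\ref{thm:test}. The lower bound is Theorem~\ref{thm:lower}. \qed

\section{Proof of Theorem~\ref{thm:var}}

\subsection{Upper bound}

Theorem~\ref{thm:test} with $N=0$ gives $\rho_{\rm var}^{*2}[k,\Delta]\le Cr(\Delta)$. For the other bound, write $\xi=(\xi_1,\ldots,\xi_n)$ and let
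\[
T:=\min_{|S|\le k}\|Y_{S^c}\|_2^2-nv,\qquad W:=\max_{|S|\le k}\|\xi_S\|_2 .
\]
Under $H_k$, we have $T\le\|\xi\|_2^2-nv$. The test that rejects when $T>C\sqrt n$ thus has level $\gamma/2$ for a suitable $C$.

For $k\ge1$, use $W^2\le ks^2+\sum_i\xi_i^2\1_{|\xi_i|>s}$ with $s^p=2\log(en/k)$. This gives $\E W^2\le Cr(k)$, which also holds for $k=0$. Write $\theta=\theta'+\theta''$, where $\theta'$ keeps the $k$ largest entries, and put $d:=\|\theta''\|_2=d(\theta,\B[k])$. With probability at least $1-\gamma/2$,
\[
W^2\le Cr(k),\qquad|\langle\theta'',\xi\rangle|\le Cd,\qquad\|\xi\|_2^2-nv\ge-C\sqrt n .
\]
Let $|S|\le k$ and $x:=\|\theta_{S^c}\|_2$, so that $x\ge d$. Then
\[
\langle\theta_{S^c},\xi\rangle=\langle\theta'_{S^c},\xi\rangle+\langle\theta'',\xi\rangle-\langle\theta''_S,\xi\rangle\ge-2xW-Cx .
\]
Consequently,
\[
\|Y_{S^c}\|_2^2-nv\ge x^2-4xW-Cx-W^2-C\sqrt n\ge\frac{d^2}2-C\big(r(k)+\sqrt n\big).
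\]
The test rejects as soon as $d^2\ge C(r(k)+\sqrt n)$.

\subsection{Lower bound}

Let $P_\lambda:=(1-\lambda)\delta_0+\frac\lambda2(\delta_{1/2}+\delta_{-1/2})$. This law has variance $\lambda/4$.

Take the noise of Theorem~\ref{thm:lower} for $N=\infty$. Shrink it by a constant factor so that its variance is below $v$ and $\E\exp(2^{p-1}|\xi|^p)\le1.2$. Convolving it with a suitable $P_\lambda$ gives a law of variance $v$, which lies in $\cF_p$ because $1.2\,e^{1/2}<2$. Adding independent noise cannot make testing easier, so $\rho^*_{\rm var}\ge c\rho^*_\infty$. This proves the result when $\Delta\le n^{1/4}$ or when $n$ is bounded.

Assume now that $\Delta>n^{1/4}$ and that $n$ is large. We have
\[
r(\Delta)\wedge\big(\sqrt n+r(k)\big)\le\big(r(\Delta)\wedge\sqrt n\big)+r(\Delta\wedge k).
\]
If $\Delta\wedge k\le n^{1/4}$, the last term is at most a constant times the first. We treat the two terms separately.

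In both constructions, $q\le c_0n$ for a small constant $c_0$, and $a^p=4^{-p}\log(n/q)$. Suppose that a symmetric law $G$ puts mass at most $4q/(3n)$ outside zero and is supported in $[-2a,2a]$. Then $G*P_\lambda\in\cF_p$, because
\[
\int e^{|x|^p}d(G*P_\lambda)\le e^{1/2}+\frac{4q}{3n}\,e^{1/2}\sqrt{\frac nq}\le2 .
\]

\emph{First term.} Let $q:=c_0\big(\Delta\wedge\sqrt n\log^{-2/p}n\big)$, so that $qa^2\le c_0\sqrt n$. Let $G_0=\delta_0$, and let $G_1$ put mass $q/(2n)$ at each of $\pm a$ and the rest at zero. Use the noise $P_{4v}$ under the alternative. Under the null, use $G_1*P_\lambda$ with $\lambda=4v-4qa^2/n$. Both noises have variance $v$. With the priors of Lemma~\ref{lem:pad}, the vector $Y-u$ has law $(G_1*P_{4v})^{\otimes n}$ or $(G_1*P_\lambda)^{\otimes n}$. The total variation distance between these laws is at most $C\sqrt n\,|4v-\lambda|\le Cc_0$. Hence $\rho^{*2}_{\rm var}\ge qa^2/16\ge c(r(\Delta)\wedge\sqrt n)$.

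\emph{Second term, when $\Delta\wedge k>n^{1/4}$.} Let $q:=c_0(\Delta\wedge k)$. Let $G_0$ put mass $q/(6n)$ at each of $\pm2a$, and let $G_1$ put mass $2q/(3n)$ at each of $\pm a$. The remaining masses are at zero. These two laws have the same variance $v':=4qa^2/(3n)$, and $v'<v$ for $c_0$ small. Pair the prior $G_j$ with the noise $G_{1-j}*P_{4(v-v')}$, which has variance $v$. Then $Y$ has the same law under both hypotheses. Lemma~\ref{lem:pad} gives $\rho^{*2}_{\rm var}\ge qa^2/16\ge c\,r(\Delta\wedge k)$. \qed

\end{document}
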